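\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\mb}{\mathfrak b}
\newcommand{\pu}{{\cdot}}
\newcommand{\n}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Generic critical transitions under chaotic forcing]
{Generic critical transitions in chaotically forced concave
ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

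\begin{abstract}
A concave scalar differential equation driven by a chaotic flow has a threshold
value of an additive parameter, beyond which some orbits of the forcing make the
system tip. The forcing flow is assumed to be hyperbolic, with rates that dominate
those of the response. It is proved that, for an open and dense set of $C^1$ forcing
functions, the threshold is decided by a single orbit. Either this orbit is periodic,
and the transition is a saddle-node of periodic solutions, or it is heteroclinic,
and the transition is the collision found in rate-induced tipping. Both types occur
on open sets, so that typical thresholds need not be attained on periodic orbits.
At a distance $\delta$ beyond the threshold, the mean lifetime is
$\exp((C+o(1))/\sqrt\delta)$ for the first type and $\delta^{-\gamma+o(1)}$ for
the second one, with explicit $C$ and $\gamma$.
\end{abstract}
\maketitle

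\section{Introduction}
A system in a changing environment may lose its stable regime abruptly. Two standard
explanations of such a {\em critical transition\/} are a bifurcation of the regime,
and a failure to track it while the environment moves from a past state to a future
one (\cite{awvc}, \cite{apw}). For scalar concave equations, both belong to the
theory of the nonautonomous saddle-node bifurcation (\cite{nuob}, \cite{anja},
\cite{lnor}). Longo, N\'u\~nez and Obaya \cite{lno} organize this theory around one
number. They associate a value $\lb^*$ to a quadratic equation with an additive
parameter $\lb$. There is an attractor-repeller pair for $\lb>\lb^*$ ({\sc case A}),
there are bounded solutions but no hyperbolic ones for $\lb=\lb^*$ ({\sc case B}),
and there are no bounded solutions for $\lb<\lb^*$ ({\sc case C}). This description
is extended to general concave equations in \cite{lno2} and \cite{dno}. It leaves
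open what happens at $\lb^*$ in a typical time-dependent environment.
\par
In this paper we answer that question for chaotic environments. We consider
\begin{equation}\label{1.ecu}
 x'=f(\w\pu t,x)+p(\w\pu t)+\lb\,,\qquad \w\in\W\,,
\end{equation}
where $f$ is strictly concave in $x$ and $\w\pu t$ is a flow on a hyperbolic basic
set $\W$. The basic example is $f=-x^2$. Each $\w$ has its own value $\lb^*(\w,p)$,
and tipping becomes possible when $\lb$ falls below $\lb^*(p):=\sup_\w\lb^*(\w,p)$.
This is the onset of {\em partial tipping on the hull\/} in the language of
\cite{lno}, and the entry to the {\em chaotic tipping window\/} in that of Ashwin,
Newman and R\"omer \cite{anr} (see also \cite{roas}). The authors of \cite{anr}
expect the ends of the window to be attained on periodic orbits for typical systems.
The reason is an analogy with ergodic optimization, where extremal time averages are
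generically attained on periodic orbits (\cite{yuhu}, \cite{cont}, \cite{hlmxz}).
They also point out that those theorems do not apply directly, because the threshold
is not an average.
\par
We assume that the Lyapunov exponents of the bounded solutions at $\lb^*(p)$ are
smaller in absolute value than the rate of hyperbolicity of $\W$. This is an open
condition on $p$, and it holds for every $p$ if the forcing flow is fast enough.
Under it, Theorem \ref{2.teorA} shows that, for an open and dense set of $C^1$
functions $p$, one orbit of the forcing is responsible for the transition. There are
only two possibilities. In {\sc type P} the orbit is periodic, and it carries an
ordinary saddle-node of periodic solutions. In {\sc type H} the orbit joins two
periodic ones, and it carries a solution which is attractive in the past and
repulsive in the future. This is {\sc case B} for a transition equation with
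periodic past and future. So the collision of rate-induced tipping appears although
no transition function has been put into the model. Both types occur on open sets,
even for arbitrarily weak forcing, and in {\sc type H} no periodic orbit attains the
threshold. Hence the expectation of \cite{anr} fails, and it becomes true in our
setting once heteroclinic orbits are admitted.
\par
The type can be observed along typical orbits of the forcing. Theorem \ref{2.teorB}
gives the mean time between tipping events at $\lb=\lb^*(p)-\delta$. It grows as
$\exp((C+o(1))/\sqrt\delta)$ in {\sc type P}, and as a power of $1/\delta$ in
{\sc type H}. Laws of these two forms were predicted by Grebogi, Ott and Yorke for
superpersistent transients \cite{goy1} and for crises \cite{goy2}. Here they are
proved, and shown to be the only generic ones for \eqref{1.ecu}.
\par
The closest earlier result is due to Avila, Bochi and Yoccoz \cite{aby}. For
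${\rm SL}(2,\R)$ cocycles over a subshift of finite type which depend on a single
symbol, they prove that a parabolic periodic orbit or a heteroclinic connection is
present at the boundary of each component of uniform hyperbolicity. That problem has
finitely many matrices as parameters. Ours is nonlinear, and the forcing is an
arbitrary $C^1$ function. Our main tool is a subsolution which plays the role of the
sub-actions of ergodic optimization (\cite{clt}, \cite{bous}). We obtain it as an
inf-convolution of the attractor, a device used for Hamilton--Jacobi equations in
\cite{lali} and \cite{bern}. Its defect has zero differential on the critical set,
and this allows us to perturb in the $C^1$ topology. Selecting an orbit by
penalizing the distance to it is an idea from \cite{yuhu} and \cite{clt}.
\par
We do not treat the other end of the tipping window, nor topologies finer than
$C^1$. We do not classify the transitions for slow forcing either: Proposition
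\ref{6.propsharp} shows that the persistence in Theorem \ref{2.teorA} fails there.
\par
Section \ref{2.sec} contains the setting and the two main statements. The
subsolution is built in Section \ref{3.sec}, and used in Section \ref{4.sec} to
bring the equation to a normal form. Section \ref{5.sec} describes all the equations
close to a normal form. Section \ref{6.sec} completes the proofs and discusses their
scope. A technical lemma on invariant manifolds is postponed to Appendix
\ref{appendix}.

\section{General results for concave equations over a hyperbolic flow}\label{2.sec}
\subsection{The forcing flow}
Let $M$ be a compact smooth manifold, embedded in $\R^N$ and endowed with the
Euclidean distance. Let $\sigma_t(\w)=\w\pu t$ be a smooth flow on $M$ with
generator $X$. The next condition is in force throughout the paper.
\begin{hipo}\label{2.hipo}
The set $\W\subseteq M$ is a hyperbolic basic set: it is compact, invariant, locally
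maximal and transitive, with dense periodic orbits and a hyperbolic splitting
$E^s\oplus\R X\oplus E^u$. It has no equilibria and is not a single orbit. The map
$f\colon M\times\R\to\R$ is $C^2$, with $f_{xx}<0$, and $f(\w,x)\to-\infty$ as
$|x|\to\infty$ uniformly in $\w$.
\end{hipo}
Let $\kappa_\W$ be the supremum of the numbers $\kappa$ such that $D\sigma_t|_{E^s}$
and $D\sigma_{-t}|_{E^u}$ have norm $O(e^{-\kappa t})$ as $t\to\infty$. We write
$\n{\cdot}$ for the supremum norm on $\W$, $b'$ for the derivative of a function $b$
along the flow, and $\langle\,\cdot\,\rangle$ for the mean over a period. The letter
$C$ denotes constants which may change from line to line.
\par
A set $K\subset\W$ is {\em elementary\/} if it is the closure of the orbit of a point
$z_K$ which is either periodic or {\em heteroclinic}. The latter means that $z_K$ is
backward asymptotic to a periodic orbit $P$ and forward asymptotic to a periodic
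orbit $Q\ne P$. We use the following standard facts, for which see \cite{fiha}. Here
$W^s_{\rm loc}$ and $W^u_{\rm loc}$ are the strong local manifolds, and
$0<\kappa<\kappa_\W$.
\begin{itemize}
\item[\bf h1] If $\w,\w_1\in\W$ and $d:=|\w-\w_1|$ is small, there are $|s|\le Cd$
and $z\in\W\cap W^s_{\rm loc}(\w)\cap W^u_{\rm loc}(\w_1\pu s)$ with $|z-\w|\le Cd$.
\item[\bf h2] A pseudo-orbit in $\W$ with small jumps is closely shadowed by an orbit
of $\W$, after a change of time with slope close to $1$. If the pseudo-orbit repeats
one loop for all large positive (or negative) times, then the orbit is asymptotic to
a periodic orbit which shadows that loop.
\item[\bf h3] Given an elementary set $K$ and $\rho>0$, there is $\rho_0\in(0,\rho]$
as follows. If $\w\in\W$ and $\dist(\w\pu u,K)\le\rho_0$ for $u\in[s,t]$, then some
$z\in K$ satisfies
\begin{equation}\label{2.sombra}
 |\w\pu u-z\pu u|\le\rho\,E_0(u)\quad\text{on $[s,t]$}\,,\qquad
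 E_0(u):=e^{-\kappa(u-s)}+e^{-\kappa(t-u)}.
\end{equation}
\end{itemize}
Property {\bf h3} is exponential shadowing in a hyperbolic set with local product
structure. An elementary set has this structure, since two close points of it lie in
a common local weak stable or weak unstable manifold.
\par
Let $\mu$ be the equilibrium state on $\W$ of a H\"older potential, and let $\psi$ be
the pressure minus the potential. The measure $\mu$ is ergodic and has full support.
For an interval $I$, let $B(z,I,\rho)$ be the set of $\w\in\W$ with
$|\w\pu u-z\pu u|\le\rho$ for all $u\in I$. The Gibbs property (\cite{boru},
\cite{fran}) says that
\begin{equation}\label{2.gibbs}
 \Big|\log\mu\big(B(z,I,\rho)\big)+\int_I\psi(z\pu u)\,du\Big|\le C_\rho
\end{equation}
for all $z\in\W$, all compact $I$ with $|I|\ge1$, and all $\rho$ below a bound that
depends only on the flow. The {\em escape rate\/} of a periodic orbit $O$ is the mean
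$\gamma_O$ of $\psi$ over $O$. It is positive, because the equilibrium state is
unique. For the SRB measure of an attractor, $\gamma_O$ is the sum of the positive
Lyapunov exponents of $O$.

\subsection{The threshold and its critical solutions}
For $p\in C(\W)$ we denote by \eqref{1.ecu}$_{\lb,\w}$ the equation given by fixed
$\lb$ and $\w$. A {\em subsolution\/} is a $C^1$ function which satisfies it with
$\le$ instead of $=$. We fix a large $m$, so that the right-hand side is at most
$-1$ for $|x|\ge m$ and all the values of $\lb$ under consideration. An interval
$[s,t]$ is a {\em tipping episode\/} if the solution with $x(s)=m$ has $x(t)=-m$.
\par
The next facts follow by comparison, as in \cite[Section 2]{lno} and \cite{lno2}.
The equation has a bounded solution if and only if it has a bounded subsolution on
$\R$, and if and only if it has no tipping episode. In that case there are a largest
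and a smallest bounded solution, $a_\lb(\w\pu t)$ and $r_\lb(\w\pu t)$. They take
values in $(-m,m)$, and all the bounded subsolutions lie between them. Moreover,
$a_\lb(\w)$ is the largest initial value whose solution is bounded on $(-\infty,0]$.
Bounded solutions exist exactly for $\lb$ in a half-line $[\lb^*(\w,p),\infty)$. The
number $\lb^*(\w,p)$ is $1$-Lipschitz in $p$, and $\lb^*(z,p)\le\lb^*(\w,p)$ if $z$
is in the orbit closure of $\w$. The {\em threshold\/} is
\[
 \lb^*(p):=\sup_{\w\in\W}\lb^*(\w,p)\,.
\]
The {\em weight\/} of a solution $x$ of \eqref{1.ecu}$_{\lb,\w}$ is
$w(t):=\exp\big(-\int_0^tf_x(\w\pu s,x(s))\,ds\big)$.
\begin{lema}\label{2.lemacrit}
\begin{itemize}
\item[\rm(i)] Let $x_0$ be a bounded solution of \eqref{1.ecu}$_{\lb,\w}$ with bounded
weight. Then $x_0$ is the only bounded subsolution on $\R$, and $\lb=\lb^*(\w,p)$.
\item[\rm(ii)] There is $\w_0\in\W$ such that \eqref{1.ecu}$_{\lb^*(p),\w_0}$ has a
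bounded solution with weight $w\le1$.
\end{itemize}
\end{lema}
\begin{proof}
Take $k>0$ with $f_{xx}\le-2k$ on a large compact set.
\par
(i) If $x$ is a bounded subsolution, then $V:=w\,(x-x_0)$ is bounded and satisfies
$V'\le-kV^2/w\le-kV^2/\sup w$. So $V$ is nonincreasing and tends to $0$ at
$\pm\infty$, whence $V\equiv0$. A bounded solution for a smaller $\lb$ would be a
bounded subsolution different from $x_0$.
\par
(ii) Put $\lb:=\lb^*(p)+\delta$ for small $\delta>0$, and
$d_\delta:=\inf_\W(a_\lb-r_\lb)$. If $x$ is a bounded solution for $\lb^*(p)$, then
$x$ and $x+\delta/C$ are subsolutions for $\lb$. Hence $d_\delta>0$. By concavity,
$(a_\lb+r_\lb)/2$ is a subsolution for the parameter $\lb-kd_\delta^2/4$ along every
orbit. Hence $kd_\delta^2\le4\delta$. Choose $\w_\delta$ with
$(a_\lb-r_\lb)(\w_\delta)\le(1+\delta)\,d_\delta$. Let $g_\delta(s)$ be the difference
quotient of $f(\w_\delta\pu s,\cdot)$ between the two solutions. Then
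\[
 \exp\int_0^tg_\delta(s)\,ds=
 \frac{(a_\lb-r_\lb)(\w_\delta\pu t)}{(a_\lb-r_\lb)(\w_\delta)}\ge\frac1{1+\delta}
 \qquad\text{for all $t\in\R$}\,.
\]
Along a sequence $\delta\to0$, the points $\w_\delta$ converge, and both solutions
converge locally uniformly to the same bounded solution. Its weight is at most $1$.
\end{proof}
The equations \eqref{1.ecu} with $\lb=\lb^*(p)$ define a local flow
$\Phi_t(\w,x)=(\w\pu t,x(t,\w,x))$. Let $\mB\subset\W\times\R$ be the compact
invariant set formed by its bounded orbits. Let $\ell(p)$ be the maximum of
$|\int f_x\,d\nu|$ over the invariant probability measures $\nu$ on $\mB$.
\begin{defi}
The function $p\in C^1(M)$ is {\em dominated\/} if $\ell(p)<\kappa_\W$. We denote by
$\mD$ the set of these functions.
\end{defi}
Taking weak limits of measures shows that $\ell$ is upper semicontinuous, so $\mD$ is
open. Since $\ell(p)\le\max_{|x|\le m}|f_x|$, with $m$ independent of the flow, any
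$p$ becomes dominated when the flow is accelerated enough. For $f=-x^2$ we have
$\lb^*(p)\le-\min p$ and $\int x^2\,d\nu=\int p\,d\nu+\lb^*(p)$. So in this case
$p\in\mD$ whenever $4\,(\max p-\min p)<\kappa_\W^2$.
\par
Fix $\ell>\ell(p)$ and $R>0$. The Krylov--Bogolyubov argument gives $C$ such that
$|\int_s^tf_x\,du|\le C+\ell\,(t-s)$ along every solution for $\lb^*(p)$ which stays
in $[-R,R]$ on $[s,t]$. By concavity, a difference quotient of $f$ lies between the
values of $f_x$ at its end points. Hence two such solutions $x_1<x_2$ of the same
equation satisfy
\begin{equation}\label{2.cota}
 C^{-1}e^{-\ell(t-s)}\le\frac{x_2(t)-x_1(t)}{x_2(s)-x_1(s)}\le C\,e^{\ell(t-s)}.
\end{equation}

\subsection{The two types of critical transition}
\begin{defi}\label{2.defitipos}
Let $K$ be an elementary set. Assume that
\begin{equation}\label{2.K}
 \lb^*(\w,p)=\lb^*(p)\quad\Longleftrightarrow\quad
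 \text{the orbit closure of $\w$ contains $K$},
\end{equation}
and that \eqref{1.ecu}$_{\lb^*(p),z_K}$ has a unique bounded solution $\mb$.
\begin{itemize}
\item[-] We say that $p$ is of {\sc type P} if $K$ is a periodic orbit and $\mb$ is
periodic, with zero Lyapunov exponent.
\item[-] We say that $p$ is of {\sc type H} if $z_K$ is heteroclinic, and $\mb$ is
backward asymptotic to a periodic solution over $P$ with exponent $\chi_P<0$ and
forward asymptotic to a periodic solution over $Q$ with exponent $\chi_Q>0$.
\end{itemize}
In both cases, $K$ is the {\em critical set\/} of $p$.
\end{defi}
\begin{teor}\label{2.teorA}
There is an open and dense subset $\mG$ of $\mD$, for the $C^1$ topology, such that
each $p\in\mG$ is of {\sc type P} or of {\sc type H}. The critical set is locally
constant on $\mG$. If $f$ does not depend on $\w$, then every elementary set is the
critical set of functions $p\in\mG$ which are arbitrarily close to $0$ in
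$C^\infty(M)$.
\end{teor}
For $\lb=\lb^*(p)-\delta$, let $N_\delta(\w,t)$ be the largest number of
nonoverlapping tipping episodes in $[0,t]$. It is superadditive and at most $Ct$.
By Kingman's theorem, $N_\delta(\w,t)/t$ converges $\mu$-almost everywhere to a
constant $1/\tau(\delta)$. We call $\tau(\delta)$ the {\em mean lifetime}.
\begin{teor}\label{2.teorB}
The set $\mG$ can be chosen so that the following holds for each $p\in\mG$, each
equilibrium state $\mu$ of a H\"older potential, and each large $m$.
\begin{itemize}
\item[\rm(i)] If $p$ is of {\sc type P} and $w$ is the weight of $\mb$, then
\[
 \lim_{\delta\to0^+}\sqrt\delta\,\log\tau(\delta)=\frac{\pi\,\gamma_K}{\sqrt\Theta}\,,
 \qquad\text{where }\;\Theta:=\langle w\rangle\,
 \Big\langle\frac{-f_{xx}(z_K\pu t,\mb(t))}{2\,w(t)}\Big\rangle\,.
\]
\item[\rm(ii)] If $p$ is of {\sc type H}, then
\[
 \lim_{\delta\to0^+}\frac{\log\tau(\delta)}{\log(1/\delta)}=
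 \frac{\gamma_P}{|\chi_P|}+\frac{\gamma_Q}{\chi_Q}\,.
\]
\end{itemize}
\end{teor}

\section{A subsolution with flat defect}\label{3.sec}
In this section $p\in\mD$ and $\ell(p)<\ell<\kappa<\kappa_\W$ are fixed, and
$F:=f+p+\lb^*(p)$. Let $G\subseteq\mB$ be the closure of the graph of
$a:=a_{\lb^*(p)}$. It is compact and invariant. The next lemma is proved in Appendix
\ref{appendix}. Roughly, it says that a point near $G$ can be compared with a
solution which is forward asymptotic to $G$, with an error of higher order.
\begin{lema}\label{3.lemahojas}
There are $d_0>0$, a continuous map $\xi$ from $\mB$ to the linear forms on $\R^N$,
and a convex, strictly increasing $C^1$ function $\Psi$ on $[0,\infty)$ with
$\Psi(0)=\Psi'(0)=0$, with the following properties.
\begin{itemize}
\item[\rm(i)] The field of hyperplanes
$\Pi(\w,x):=\{(v,\xi(\w,x)\,v)\mid v\in T_\w M\}$ on $\mB$ is invariant under
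$D\Phi_t$.
\item[\rm(ii)] Let $(\w_1,x_1)\in G$ and $\w\in\W$, with $d:=|\w-\w_1|\le d_0$. Then
there are an orbit $(z\pu t,y(t))$ in $G$ and an orbit $(\w\pu t,\bar y(t))$ of
$\Phi$ such that, for $t\ge0$,
\begin{gather*}
 |\bar y(0)-x_1-\xi(\w_1,x_1)(\w-\w_1)|\le\Psi(d)\,,\qquad
 d(t):=|\w\pu t-z\pu t|\le C\,e^{-\kappa t}d\,,\\
 |\bar y(t)-y(t)-\xi(z\pu t,y(t))(\w\pu t-z\pu t)|\le\Psi(d(t))\,.
\end{gather*}
\end{itemize}
\end{lema}
We call a function $q\colon\W\to\R$ {\em flat\/} at $z$ if
$q(\w_1)-q(\w_2)=o(|\w_1-\w_2|)$ as $\w_1,\w_2\to z$.
\begin{teor}\label{3.teorsub}
There is a Lipschitz function $b\colon\W\to\R$, differentiable along the flow, whose
defect $q(\w):=F(\w,b(\w))-b'(\w)$ is Lipschitz and nonnegative. In addition, $q$ is
flat at every point of
\[
 Z:=\{z\in\W\mid q(z\pu t)=0\text{ for all }t\in\R\}\,.
\]
\end{teor}
\begin{proof}
{\sc Step 1}. For a constant $A\ge2$, define the Lipschitz function
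\[
 \beta(\w):=\min_{(\w_1,x_1)\in G}
 \big\{x_1+\xi(\w_1,x_1)(\w-\w_1)+A\,\Psi(|\w-\w_1|)\big\}\,.
\]
The choice $(\w,a(\w))$ gives $\beta<m$. As $\xi$ is bounded, we can fix $A$ so large
that every minimizer satisfies $|\w-\w_1|\le d_0$. We claim that there is $T>0$ such
that
\begin{equation}\label{3.beta}
 x(T,\w,\beta(\w))\ge\beta(\w\pu T)\qquad\text{for all $\w\in\W$}\,,
\end{equation}
with strict inequality if some minimizer for $\w$ has $\w_1\ne\w$.
\par
Let $(\w_1,x_1)$ be a minimizer and $d:=|\w-\w_1|$. If $d=0$, then
$(\w,\beta(\w))\in G$, and \eqref{3.beta} follows from the invariance of $G$. If
$d>0$, Lemma \ref{3.lemahojas}(ii) gives $\beta(\w)\ge\bar y(0)+(A-1)\Psi(d)$. So the
solution starting at $\beta(\w)$ stays between $\bar y(t)$ and $m$ for $t\ge0$, and
$\bar y$ has a uniform lower bound. By \eqref{2.cota},
\[
 x(T,\w,\beta(\w))\ge\bar y(T)+C^{-1}e^{-\ell T}(A-1)\,\Psi(d)\,.
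\]
On the other hand, $(z\pu T,y(T))$ competes in the minimum which defines
$\beta(\w\pu T)$. Convexity gives $\Psi(cd)\le c\,\Psi(d)$ for $c\le1$. Therefore,
for large $T$,
\[
 \beta(\w\pu T)\le\bar y(T)+(A+1)\,\Psi(d(T))
 \le\bar y(T)+C\,e^{-\kappa T}(A+1)\,\Psi(d)\,.
\]
Since $\ell<\kappa$, the claim holds for large $T$.
\smallskip\par
{\sc Step 2}. For $s\in[0,T]$, put
$\beta_s(\w):=x\big(s,\w\pu(-s),\beta(\w\pu(-s))\big)$. These functions are defined
by {\sc step 1} and are uniformly Lipschitz, and $\beta_T\ge\beta_0=\beta$. Let
$b:=T^{-1}\int_0^T\beta_s\,ds$. Then $T\,b(\w\pu t)$ is the integral over
$u\in[t-T,t]$ of the value at time $t$ of the solution which starts from
$\beta(\w\pu u)$ at time $u$. Differentiating in $t$ gives
\begin{equation}\label{3.q}
 q=\frac1T\int_0^T\big(F(\cdot,b)-F(\cdot,\beta_s)\big)\,ds+\frac{\beta_T-\beta}T\,.
\end{equation}
Both terms are Lipschitz. Both are nonnegative, the first one by Jensen's
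inequality.
\smallskip\par
{\sc Step 3}. Let $z\in Z$. By \eqref{3.q} and strict concavity, $\beta_s=b$ on the
orbit of $z$ for all $s\in[0,T]$. So equality holds in \eqref{3.beta} at $z$, and the
only minimizer for $z$ is $(z,b(z))$. Put $\xi_z:=\xi(z,b(z))$.
\par
Let $\w_1,\w_2\to z$, and let $(z_2,y_2)$ be a minimizer for $\w_2$. By uniqueness
and compactness, $(z_2,y_2)\to(z,b(z))$. Using it as a competitor for $\w_1$, and
$\Psi'(0)=0$,
\[
\begin{split}
 \beta(\w_1)-\beta(\w_2)&\le\xi(z_2,y_2)(\w_1-\w_2)
 +A\big(\Psi(|\w_1-z_2|)-\Psi(|\w_2-z_2|)\big)\\
 &=\xi_z(\w_1-\w_2)+o(|\w_1-\w_2|)\,.
\end{split}
\]
The roles of $\w_1$ and $\w_2$ can be exchanged. So $\beta-\xi_z$ is flat at $z$.
That is, the short chords of the graph of $\beta$ near $(z,b(z))$ are asymptotically
contained in $\Pi(z,b(z))$. The same holds at $z\pu(-s)\in Z$. The $C^1$ map $\Phi_s$
takes the graph of $\beta$ to that of $\beta_s$ and preserves $\Pi$. Hence
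$\beta_s-\xi_z$ is flat at $z$ for each $s$. By dominated convergence, so is
$b-\xi_z$.
\par
Thus $b-\beta_s$ and $\beta_T-\beta$ vanish at $z$ and are flat there. The integrand
in \eqref{3.q} is the product of $b-\beta_s$ and a uniformly Lipschitz function, so it
is flat at $z$ too. Dominated convergence shows that $q$ is flat at $z$.
\end{proof}

\section{Reduction to a normal form}\label{4.sec}
\begin{defi}\label{4.defi}
A function $p_0\in C(\W)$ is in {\em normal form\/} along an elementary set $K$ if
there are $\lb_0\in\R$ and a Lipschitz function $b$, differentiable along the flow,
with these properties.
\begin{itemize}
\item[-] The function $q:=f(\cdot,b)+p_0+\lb_0-b'$ is continuous, vanishes on $K$,
and is positive on $\W-K$.
\item[-] If $K$ is periodic, $\varphi:=f_x(\cdot,b)$ has zero mean on $K$. Otherwise,
its mean on $P$ belongs to $(-\kappa_\W,0)$, and its mean on $Q$ belongs to
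$(0,\kappa_\W)$.
\end{itemize}
\end{defi}
\begin{prop}\label{4.propdens}
Let $p\in\mD$. There are functions $p_0$ in normal form such that the supremum norm
and the Lipschitz constant of $p_0-p$ on $\W$ are arbitrarily small.
\end{prop}
\begin{proof}
Take $b$, $q$ and $Z$ from Theorem \ref{3.teorsub}, and put $\varphi:=f_x(\cdot,b)$.
Fix a small $\ep\in(0,\kappa_\W-\ell(p))$. Let $\w_0$ be given by Lemma
\ref{2.lemacrit}(ii). By Lemma \ref{2.lemacrit}(i), the bounded subsolution
$b(\w_0\pu t)$ is the solution found there. Hence $\w_0\in Z$, and
\begin{equation}\label{4.signo}
 \int_{-t}^0\varphi(\w_0\pu s)\,ds\le0\le\int_0^t\varphi(\w_0\pu s)\,ds
 \qquad\text{for all $t\ge0$}\,.
\end{equation}
\par
We first remove the defect near the compact invariant set $Z$. By flatness and
compactness, there is $r\in(0,1)$ such that $q$ is $\ep$-Lipschitz on every ball of
$\W$ with radius $3r$ and center in $Z$. Let $\zeta\colon\W\to[0,1]$ be
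$(1/r)$-Lipschitz, equal to $1$ on $U:=\{\dist(\cdot,Z)\le r\}$ and to $0$ where
$\dist(\cdot,Z)\ge2r$. Then $0\le\zeta q\le2\ep r$. Considering separately the pairs
of points at distance at most $r$ and the other pairs, we see that $\zeta q$ is
$4\ep$-Lipschitz.
\par
Next we find an elementary set in $U$. By \eqref{4.signo} and the ergodic
decomposition, there are ergodic measures $\nu_-$ and $\nu_+$ on the alpha and omega
limit sets of $\w_0$ with $\int\varphi\,d\nu_-\le0\le\int\varphi\,d\nu_+$. The graph
of $b$ over $Z$ is an invariant subset of $\mB$, so that
$|\int\varphi\,d\nu_\pm|\le\ell(p)$. In these limit sets, choose recurrent points
$\w_\pm$ which are generic for $\nu_\pm$. A long and close return of $\w_\pm$ gives a
loop on which the mean of $\varphi$ is close to $\int\varphi\,d\nu_\pm$. Consider the
pseudo-orbit in $Z$ which repeats the loop of $\w_-$ in the past, then follows the
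orbit of $\w_0$ from a point near $\w_-$ to a later point near $\w_+$, and then
repeats the loop of $\w_+$. Its jumps are as small as we wish. By {\bf h2}, there is
an orbit in $U$ which goes from a periodic orbit $P\subset U$ to a periodic orbit
$Q\subset U$. The means $\varphi_P$ and $\varphi_Q$ of $\varphi$ on them can be
assumed to satisfy
\[
 -\kappa_\W<\varphi_P\le\ep\,,\qquad-\ep\le\varphi_Q<\kappa_\W\,.
\]
If $\varphi_P<0<\varphi_Q$, then $P\ne Q$. We let $K$ be the closure of the
connecting orbit, and put $c_0:=0$. Otherwise, one of the two means is in
$[-\ep,\ep]$, and we let $K$ be the corresponding periodic orbit. Since $f_{xx}<0$,
there is then a constant $c_0=O(\ep)$ such that $f_x(\cdot,b+c_0)$ has zero mean
on~$K$.
\par
In both cases, define
\[
 p_0:=p+f(\cdot,b)-f(\cdot,b+c_0)-\zeta q+\ep\dist(\cdot,K)\,.
\]
Then $f(\cdot,b+c_0)+p_0+\lb^*(p)-b'=(1-\zeta)\,q+\ep\dist(\cdot,K)$, which is
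nonnegative and vanishes exactly on $K$. So $p_0$ is in normal form, with the
function $b+c_0$. As $f$ is $C^2$ and $b$ is Lipschitz and independent of $\ep$, the
norm and the Lipschitz constant of $p_0-p$ are $O(\ep)$.
\end{proof}

\section{Tipping close to a normal form}\label{5.sec}
Throughout this section $p_0$ is in normal form, with $K$, $\lb_0$, $b$, $q$ and
$\varphi$ as in Definition \ref{4.defi}. We fix $L>0$, and $p$ denotes an
$L$-Lipschitz function on $\W$. We choose $0<\ell<\kappa<\kappa_\W$ such that $\ell$
exceeds the absolute values of the means of $\varphi$ on the periodic orbits in $K$.
Then
\begin{equation}\label{5.phi}
 \Big|\int_s^t\varphi(z\pu u)\,du\Big|\le C+\ell\,(t-s)\qquad
 \text{for $z\in K$ and $s\le t$}\,.
\end{equation}
We fix $\rho$ so small that \eqref{2.gibbs} applies to $3\rho$. In the heteroclinic
case we also require every point of $K$ within $3\rho$ of $z_K$ to be of the form
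$z_K\pu s$ with $|s|\le1$. Then {\bf h3} provides $\rho_0$.

\subsection{Crossings of a strip}
Given $c>0$, we call $[s,t]$ a {\em crossing\/} for \eqref{1.ecu}$_{\lb,\w}$ if there
is a solution $x$ such that $y(u):=x(u)-b(\w\pu u)$ satisfies $y(s)=c$, $y(t)=-c$ and
$|y|\le c$ on $[s,t]$. For large $m$, each tipping episode contains a crossing. The
next lemma reduces the study of crossings to the orbits of $K$.
\begin{lema}\label{5.lemacruce}
There are $c,\theta,\eta,T>0$ with the following property. Assume that
$\n{p+\lb-p_0-\lb_0}\le\eta$, and let $[s,t]$ be a crossing for
\eqref{1.ecu}$_{\lb,\w}$. Then $t-s>2T$, and there is $z\in K$ which satisfies
\eqref{2.sombra}. Moreover, \eqref{1.ecu}$_{\lb,z}$ has no subsolution $\bar x$ on
$[s+T,t-T]$ with $|\bar x(u)-b(z\pu u)|\le\theta$ on this interval.
\end{lema}
\begin{proof}
For $z\in K$ and $s\le t$, define
\[
 E(u):=\int_u^\infty e^{-\kappa(r-s)}e^{-\int_u^r\varphi(z\pu l)\,dl}\,dr
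 -\int_{-\infty}^ue^{-\kappa(t-r)}e^{\int_r^u\varphi(z\pu l)\,dl}\,dr\,.
\]
Then $E'=\varphi(z\pu u)E-E_0$. By \eqref{5.phi}, $|E|\le C_1E_0$, with $C_1$
independent of $z$, $s$ and $t$. Put $\ep_0:=\min\{(\kappa-\ell)/2,\,1/(2C_1)\}$.
Since $q>0$ outside $K$, there are $q_0,t_0>0$ such that $\dist(\w,K)>\rho_0$ implies
$q(\w\pu u)\ge q_0$ for $|u|\le t_0$. We choose $c\in(0,1)$ such that
\[
 2c<q_0t_0\,,\qquad(\n{\varphi}+\ep_0)\,c\le q_0/4\,,\qquad
 \n{f_x(\cdot,b+y)-\varphi}\le\ep_0\;\text{ for $|y|\le c$}\,.
\]
Along a crossing,
\begin{equation}\label{5.y}
 y'\ge\varphi(\w\pu u)\,y-\ep_0|y|+q(\w\pu u)-\eta\,.
\end{equation}
\par
{\sc Step 1}. Let $\eta\le q_0/4$, and suppose that $\dist(\w\pu u_0,K)>\rho_0$ for
some $u_0\in[s,t]$. By \eqref{5.y}, $y'\ge q_0/2$ on $[u_0-t_0,u_0+t_0]\cap[s,t]$.
Since $y'(s)\le0$ and $y'(t)\le0$, the interval $[u_0-t_0,u_0+t_0]$ is contained in
$(s,t)$. So $y$ increases on it by $q_0t_0>2c$, which is impossible. Hence {\bf h3}
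provides $z$.
\smallskip\par
{\sc Step 2}. By \eqref{2.sombra}, the integral of
$|\varphi(\w\pu u)-\varphi(z\pu u)|$ over $[s,t]$ is uniformly bounded. Put
$\ell_1:=\ell+\ep_0<\kappa$. If $\eta=0$, then \eqref{5.phi} and \eqref{5.y} give, on
$[s,t]$,
\[
 y(u)\ge C_2^{-1}c\,e^{-\ell_1(u-s)}\qquad\text{and}\qquad
 y(u)\le-C_2^{-1}c\,e^{-\ell_1(t-u)},
\]
by comparison forward from $s$ and backward from $t$, with a uniform $C_2\ge1$. Given
$T$, define $\theta$ by $8\,\theta=C_2^{-1}c\,e^{-\ell_1T}$. By Gronwall's inequality,
if $\eta$ is small depending on $T$, we still have $y\ge4\theta$ on
$[s,s+T]\cap[s,t]$ and $y\le-4\theta$ on $[t-T,t]\cap[s,t]$. In particular,
$t-s>2T$.
\smallskip\par
{\sc Step 3}. Write $F:=f+p+\lb$. There is $C_3$, depending on $L$, such that
$|F(\w\pu u,x)-F(z\pu u,x)|\le C_3E_0(u)$ for $|x|\le\n{b}+1$. On $[s+T,t-T]$ we have
$E_0\le2e^{-\kappa T}$. Since $\ell_1<\kappa$, we can fix $T$ so large that
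\[
 2C_3|E(u)|\le\theta\quad\text{and}\quad|b(\w\pu u)-b(z\pu u)|\le\theta
 \qquad\text{on $[s+T,t-T]$}\,.
\]
This fixes $\theta$ and $\eta$. Suppose that $\bar x$ exists, and put
$\hat x:=\bar x+2C_3E$. Using $\ep_0|E|\le E_0/2$, we obtain
\[
 \hat x'\le F(z\pu u,\bar x)+2C_3\big(\varphi(z\pu u)E-E_0\big)
 \le F(z\pu u,\hat x)-C_3E_0\le F(\w\pu u,\hat x)\,.
\]
So $\hat x$ is a subsolution of \eqref{1.ecu}$_{\lb,\w}$, and
$|\hat x(u)-b(\w\pu u)|\le3\theta$. By {\sc step 2}, $x>\hat x$ at $s+T$ and
$x<\hat x$ at $t-T$. This contradicts the comparison principle.
\end{proof}

\subsection{Persistence of the critical solution}
\begin{prop}\label{5.proppers}
If $\n{p-p_0}$ is small, then $\lb^*(p)=\lb^*(z_K,p)$, and
\eqref{1.ecu}$_{\lb^*(p),z_K}$ has a unique bounded solution $\mb$. It has the
properties listed in Definition {\rm\ref{2.defitipos}}, and
$|\mb(t)-b(z_K\pu t)|\le\theta/2$ for all $t$. In the heteroclinic case,
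$|\chi_P|<\ell$ and $\chi_Q<\ell$.
\end{prop}
\begin{proof}
Put $\lb_K:=\lb^*(z_K,p)$. The function $b(z_K\pu t)$ solves the equation given by
$p_0$ and $\lb_0$, and its weight $w_0$ is bounded. By Lemma \ref{2.lemacrit}(i), it
is the only bounded solution and $\lb^*(z_K,p_0)=\lb_0$. Hence
$|\lb_K-\lb_0|\le\n{p-p_0}$.
\par
Let $K$ be periodic. The largest bounded solution $\mb$ of
\eqref{1.ecu}$_{\lb_K,z_K}$ is periodic. Its exponent is zero, since otherwise the
implicit function theorem would continue it to smaller values of $\lb$. So it is the
only bounded solution, by Lemma \ref{2.lemacrit}(i). Compactness and uniqueness show
that it converges uniformly to $b(z_K\pu t)$ as $\n{p-p_0}\to0$.
\par
Let $z_K$ be heteroclinic. The function $y=x-b(z_K\pu t)$ solves
$y'=\varphi(z_K\pu t)\,y+R(t,y)+g(t)$. Here $g(t):=(p+\lb-p_0-\lb_0)(z_K\pu t)$,
$R=O(y^2)$ and $R_y=O(y)$. The quotient $w_0(s)/w_0(t)$ decays exponentially in
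$|s-t|$ for $s\le t\le0$ and for $0\le t\le s$. By the contraction principle, the
equations
\[
 y_\pm(t)=\int_{\pm\infty}^t\frac{w_0(s)}{w_0(t)}\,\big(R(s,y_\pm(s))+g(s)\big)\,ds\,,
 \qquad\pm t\ge0\,,
\]
have unique small solutions. They are of size $O(\sup|g|)$ and continuous in $\lb$,
and
\[
 y_-(0)-y_+(0)=\int_\R w_0\,g\,ds+O(\sup|g|^2)\,.
\]
If $p\ne p_0$, this difference has opposite signs at $\lb=\lb_0\pm2\n{p-p_0}$, so it
vanishes in between. If $p=p_0$, it vanishes at $\lb_0$. This gives a solution $\mb$
on $\R$ which is uniformly close to $b(z_K\pu t)$. The same integral equations over
$P$ and $Q$ have unique small bounded solutions on $\R$, which are therefore
periodic. Their exponents are close to the means of $\varphi$. By this uniqueness,
every limit of translates of $\mb$ is one of these periodic solutions, so $\mb$ is
asymptotic to them. Thus the weight of $\mb$ is bounded. Lemma \ref{2.lemacrit}(i)
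shows that the parameter found is $\lb_K$, and that $\mb$ is the only bounded
solution.
\par
In both cases, \eqref{1.ecu}$_{\lb_K,z}$ has a solution within $\theta/2$ of
$b(z\pu t)$ for every $z\in K$. By Lemma \ref{5.lemacruce}, there is no crossing at
$\lb_K$ for any $\w$. So there are no tipping episodes, and $\lb^*(p)=\lb_K$.
\end{proof}

\subsection{The tipping episodes beyond the threshold}
We fix $p$ as in Proposition \ref{5.proppers}, and put $\lb=\lb^*(p)-\delta$. Let $w$
be the weight of $\mb$, and $\tilde\varphi(u):=f_x(z_K\pu u,\mb(u))$. In the variable
$v=x-\mb$, equation \eqref{1.ecu}$_{\lb,z_K}$ reads
\begin{equation}\label{5.v}
 v'=\tilde\varphi(u)\,v-k(u,v)\,v^2-\delta\,.
\end{equation}
The function $k$ is continuous, it lies between two positive constants for bounded
$v$, and $k(u,0)=-f_{xx}(z_K\pu u,\mb(u))/2$. In the periodic and the heteroclinic
case respectively, we define
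\[
 I_\delta:=\Big[\,0\,,\,\frac\pi{\sqrt{\Theta\,\delta}}\,\Big]\qquad\text{and}\qquad
 I_\delta:=\Big[-\frac{\log(1/\delta)}{|\chi_P|}\,,\,\frac{\log(1/\delta)}{\chi_Q}\,\Big]\,.
\]
\begin{prop}\label{5.propepi}
Let $\ep\in(0,1)$ and $I_\delta^\pm:=(1\pm\ep)\,I_\delta$. The following holds for
small $\delta>0$.
\begin{itemize}
\item[\rm(i)] For each crossing $[s,t]$, the point $z$ of Lemma
{\rm\ref{5.lemacruce}} satisfies $z\pu u_0=z_K$ for some $u_0$ with
$u_0+I_\delta^-\subseteq[s,t]$.
\item[\rm(ii)] If $\w\in B(z_K,I_\delta^+,\rho_0)$, then $I_\delta^+$ contains a
tipping episode for $\w$.
\end{itemize}
\end{prop}
\begin{proof}
{\em The periodic case}. The function $V:=wv$ satisfies $V'=-(k/w)V^2-\delta w<0$.
Fix $V_1>0$. We claim that $V$ goes from $V_1$ to $-V_1$ in time
$(1+o(1))\,|I_\delta|$, uniformly in the initial time. Let $R$ be large. Since
$V'\le-V^2/C$, the time spent in $R\sqrt\delta\le|V|\le V_1$ is at most
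$2C/(R\sqrt\delta)$. In the region $|V|\le R\sqrt\delta$, the function
$Y:=V/\sqrt\delta$ solves
\[
 Y'=-\sqrt\delta\,\big(w(u)+(k(u,0)+o(1))\,Y^2/w(u)\big)\,.
\]
By periodic averaging, the time spent there is
\[
 \frac1{\sqrt\delta}\left(\int_{-R}^R
 \frac{dY}{\langle w\rangle+\langle k(\cdot,0)/w\rangle\,Y^2}+o(1)\right).
\]
The integral tends to $\pi/\sqrt\Theta$ as $R\to\infty$, and the claim follows.
\par
Take first $V_1:=(\theta/2)\min w$. The claim gives a solution within $\theta$ of
$b(z\pu u)$ on any interval of length $(1-\ep/2)\,|I_\delta|$. By Lemma
\ref{5.lemacruce}, every crossing is longer than this. Discarding at most one period
gives (i). In the situation of (ii), apply {\bf h3} on $I_\delta^+$, and remove an
interval of length $\delta^{-1/4}$ at each end. On what remains, the equations for
$\w$ and for some $z\in K$ differ by $o(\delta)$ on $|x|\le m$. The claim, with large
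$V_1$ and with $(1-o(1))\,\delta$ instead of $\delta$, gives (ii) by comparison.
\smallskip\par
{\em The heteroclinic case}. For small $\ep_1>0$, define
\[
 v_+(u):=\delta\int_u^\infty e^{-\int_u^r(\tilde\varphi-\ep_1)\,dl}\,dr\,,\qquad
 v_-(u):=-\delta\int_{-\infty}^ue^{\int_r^u(\tilde\varphi+\ep_1)\,dl}\,dr\,.
\]
Both satisfy $v'=\tilde\varphi\,v-\ep_1|v|-\delta$. So they are subsolutions of
\eqref{5.v} wherever $k|v|\le\ep_1$. The averages of $\tilde\varphi$ over long
intervals in the negative and positive half-lines converge uniformly to $\chi_P$ and
$\chi_Q$. Hence
\[
 |v_+(u)|\le C\delta\,e^{(|\chi_P|+2\ep_1)\max\{-u,0\}}\,,\qquad
 |v_-(u)|\le C\delta\,e^{(\chi_Q+2\ep_1)\max\{u,0\}}\,.
\]
If $\ep_1$ is small compared with $\ep$, then, as $\delta\to0$, $v_+\to0$ uniformly on
$[\min I_\delta^-,\infty)$ and $v_-\to0$ uniformly on $(-\infty,\max I_\delta^-]$.
Over $Q$ and $P$, the formulas for $v_+$ and $v_-$ respectively give subsolutions of
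size $O(\delta)$ on all of $\R$. By Lemma \ref{5.lemacruce}, $z$ is in neither $P$ nor
$Q$. So $z\pu u_0=z_K$ for some $u_0$, and $[s,t]-u_0$ is contained in neither of the
two half-lines. This is (i).
\par
In (ii), write $I_\delta^+=[s,t]$ and take $z$ from {\bf h3}. By the choice of $\rho$,
$z=z_K\pu s_0$ with $|s_0|\le1$. This bounded shift only affects the constants below,
so we take $s_0=0$. If there is no episode, the solution with $x(s)=m$ stays in
$[-m,m]$ on $[s,t]$. By concavity and \eqref{2.sombra},
\[
 \big(w\,(x-\mb)\big)'\le w\,(CE_0-\delta)\,.
\]
The weight changes at an exponential rate at most $\ell<\kappa$, so that
$\int_s^twE_0\,du\le C\,(w(s)+w(t))$. Integrating, we get
\[
 \delta\int_s^tw\,du\le C\,(w(s)+w(t))=\delta^{1+\ep+o(1)},
\]
which is false for small $\delta$.
\end{proof}
\begin{coro*}
\end{coro*}
\begin{teor}\label{5.teor}
If $p$ is $L$-Lipschitz and $\n{p-p_0}$ is small, then $p$ is of {\sc type P} or
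{\sc H} with critical set $K$, and it satisfies the conclusions of Theorem
{\rm\ref{2.teorB}}.
\end{teor}
\begin{proof}
By Proposition \ref{5.proppers}, to determine the type it remains to check the
implication $\Rightarrow$ in \eqref{2.K}. If $\lb^*(\w,p)=\lb^*(p)$, then $\w$ has a
crossing for each small $\delta>0$. By Proposition \ref{5.propepi}(i) and
\eqref{2.sombra}, its orbit comes arbitrarily close to the periodic orbit $K$, or to
the heteroclinic point $z_K$. So its closure contains $K$.
\par
Fix $\ep\in(0,1)$. We claim that, for small $\delta$,
\begin{equation}\label{5.frec}
 \frac{\mu(B(z_K,I_\delta^+,\rho_0))}{|I_\delta^+|}\le\frac1{\tau(\delta)}
 \le C\,\mu\big(B(z_K,I_\delta^-,3\rho)\big)\,.
\end{equation}
For almost every $\w$, the times $u$ with $\w\pu u\in B(z_K,I_\delta^+,\rho_0)$ have
density $\mu(B(z_K,I_\delta^+,\rho_0))$. Select successively the first such time at
distance at least $|I_\delta^+|$ from the previous one. By Proposition
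\ref{5.propepi}(ii), the selected times give nonoverlapping episodes, and this proves
the first inequality. By Proposition \ref{5.propepi}(i), each episode contains an
interval $u_0+I_\delta^-$ with $\w\pu u_0\in B(z_K,I_\delta^-,2\rho)$. Then
$\w\pu u\in B(z_K,I_\delta^-,3\rho)$ for $|u-u_0|\le\rho/\max|X|$. For nonoverlapping
episodes and small $\delta$, these sets of times $u$ are disjoint. The ergodic theorem
gives the second inequality.
\par
Put $S_\delta:=\pi\gamma_K/\sqrt{\Theta\delta}$ in the periodic case, and
$S_\delta:=(\gamma_P/|\chi_P|+\gamma_Q/\chi_Q)\log(1/\delta)$ in the heteroclinic one.
The integral of $\psi(z_K\pu u)$ over $I_\delta^\pm$ is $(1\pm\ep+o(1))\,S_\delta$,
and $\log|I_\delta^+|=o(S_\delta)$. Since $\ep$ is arbitrary, \eqref{2.gibbs} and
\eqref{5.frec} yield $\log\tau(\delta)/S_\delta\to1$.
\end{proof}

\section{Proof and scope of the main results}\label{6.sec}
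\begin{proof}[Proofs of Theorems {\rm\ref{2.teorA}} and {\rm\ref{2.teorB}}]
Let $\mG$ be the set of functions in $\mD$ which have a $C^1$ neighborhood whose
elements are all of {\sc type P} or {\sc H}, with the same critical set, and satisfy
the conclusions of Theorem \ref{2.teorB}. This set is open.
\par
Given $p\in\mD$ and $\ep>0$, Proposition \ref{4.propdens} provides $p_0$ in normal
form such that $p_0-p$ has norm and Lipschitz constant at most $\ep$. Extend $p_0-p$
to $\R^N$ with the same bounds, and mollify it. We obtain smooth functions $h_n$ with
$\|h_n\|_{C^1(M)}\le C\ep$ and $\n{p+h_n-p_0}\to0$. The functions $p+h_n$ have a
common Lipschitz constant. So, for large $n$, Theorem \ref{5.teor} applies to a whole
$C^1$ neighborhood of $p+h_n$. If $\ep$ is small, then $p+h_n\in\mD$. Hence $\mG$ is
dense in $\mD$.
\par
Finally, let $f=f(x)$, with maximum at $x_*$, and let $K$ be elementary. Take a smooth
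$q_1\ge0$ on $M$ with zero set $K$. Put $b_1:=0$ if $K$ is periodic. Otherwise, take a
smooth $b_1$ equal to $1$ on $P$ and to $-1$ on $Q$. For small $\ep>0$, the function
\[
 p_\ep:=\ep\,b_1'-f(x_*+\ep\,b_1)+f(x_*)+\ep\,q_1
\]
is in normal form along $K$, with $b=x_*+\ep b_1$ and $\lb_0=-f(x_*)$. It tends to $0$
in $C^\infty(M)$ as $\ep\to0$, and $0\in\mD$ because $\ell(0)=0$. By Theorem
\ref{5.teor}, $p_\ep\in\mG$ for small $\ep$, with critical set $K$.
\end{proof}
The next result shows that a domination condition is needed for the persistence of a
heteroclinic critical set. For the geodesic flow of a compact hyperbolic surface one
can take $\Lambda=\kappa_\W$ in it, so that the constant $\kappa_\W$ in Definition
\ref{4.defi} is optimal.
\begin{prop}\label{6.propsharp}
Assume that $\W=M$, that $f$ does not depend on $\w$, and that
$\|D\sigma_t\|\le Ce^{\Lambda t}$ for $t\ge0$. Let $p\in C^1(M)$ be of {\sc type H}
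with $\chi_Q>\Lambda$. Then there are smooth functions $h$, arbitrarily close to $0$
in $C^\infty(M)$, with $\lb^*(z_K,p+h)<\lb^*(p+h)$.
\end{prop}
\begin{proof}
Let $h$ vanish on $K$, and put $\tilde p:=p+h$. Then $\lb^*(z_K,\tilde p)=\lb^*(p)$,
with the same solution $\mb$ and weight $w$. Let $\w_s$ be a smooth curve in
$W^u_{\rm loc}(z_K)$ which passes through $z_K$ at $s=0$ with velocity $v\ne0$. Let
$x$ be a bounded solution for $\w_s$ and $\lb^*(\w_s,\tilde p)$. Integrating
$(w\,(x-\mb))'$ over $\R$ and using concavity, we get
\[
 \big(\lb^*(\w_s,\tilde p)-\lb^*(p)\big)\int_\R w\,dt\ge
 -\int_\R w(t)\,\big(\tilde p(\w_s\pu t)-\tilde p(z_K\pu t)\big)\,dt\,.
\]
Since $\chi_Q>\Lambda$, dominated convergence shows that the right-hand side is
differentiable at $s=0$, with derivative $-\int_\R w\,d\tilde p\,(D\sigma_tv)\,dt$.
Near $z_K$, the set $K$ is an arc of orbit. Take as $h$ a small multiple of a
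nonnegative cutoff function times a flow-box coordinate which vanishes on this arc and
increases along $v$. The multiple can be chosen to make the derivative nonzero. Then
$\lb^*(\w_s,\tilde p)>\lb^*(p)$ for some $s$.
\end{proof}
\begin{notas}
1.~Concavity is needed only in the band where the transition takes place. For
example, the bistable equation $x'=x-x^3+p(\w\pu t)+\lb$ is strictly concave for
$x>0$. If $\max p-\min p<2/(3\sqrt3)$, its right-hand side is negative near $x=0$ for
$\lb$ close to the value at which the upper attractor starts to tip. After modifying
the equation below a small positive level, Theorems \ref{2.teorA} and \ref{2.teorB}
apply to this transition for dominated $p$.
\par
2.~For $f=-x^2$, the change $x=u'/u$ takes \eqref{1.ecu} to
$-u''+p(\w\pu t)\,u=-\lb u$. Then $-\lb^*(p)$ is the bottom of the almost sure
spectrum of this Schr\"odinger operator. Counting zeros of $u$ shows that
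$1/\tau(\delta)$ is comparable to the integrated density of states at distance
$\delta$ above it. So Theorem \ref{2.teorB} says that a generic dominated potential
has either a Lifshitz tail with exponent $1/2$ or a polynomial tail.
\end{notas}

\appendix
\section{Strong invariant manifolds of the skew-product flow}\label{appendix}
We prove Lemma \ref{3.lemahojas}, keeping the notation of Section \ref{3.sec}.
\smallskip\par
{\sc Step 1}. Let $(\w,x)\in\mB$, and let $w$ be the weight of its solution. Then
$w(t)^{\pm1}\le Ce^{\ell|t|}$. We define $\xi=\xi(\w,x)$ on $T_\w M$ by
$\xi\,X(\w):=F(\w,x)$ and
\[
 \xi\,v:=\int_{\pm\infty}^0w(t)\,\partial_\w F(\Phi_t(\w,x))\,D\sigma_t(\w)\,v\,dt\,,
\]
with the sign $+$ for $v\in E^s$ and $-$ for $v\in E^u$. We extend it by zero on the
orthogonal complement of $T_\w M$. The integrals converge uniformly because
$\ell<\kappa$, so $\xi$ is continuous. The vertical component $\upsilon$ of a tangent
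vector over $v$ evolves by $(w\upsilon)'=w\,\partial_\w F\,D\sigma_tv$. Hence the
graphs of $\xi$ over $E^s$ and over $E^u$ are invariant. Its graph over $\R X$ is the
direction of the flow. This proves (i).
\smallskip\par
{\sc Step 2}. The graphs over $E^s$ and $E^u$ are contracted, forward and backward
respectively, faster than $e^{-\kappa|t|}$. On the complementary invariant plane,
spanned by the flow and the vertical, the rates are at most $\ell$. So the strong
stable manifold theorem \cite[Theorem 5.5]{hps} applies to the $C^1$ flow $\Phi$ on
$\mB$. Through each point of $\mB$ there are local strong stable and unstable leaves.
They are $C^1$ discs tangent to the two graphs, and they depend continuously on the
point in the $C^1$ topology. They are locally invariant, and are contracted as
$Ce^{-\kappa|t|}$ in the corresponding direction of time. They are transverse to the
vertical, and this contraction shows that they project into $W^s_{\rm loc}(\w)$ and
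$W^u_{\rm loc}(\w)$. So, after reducing their size uniformly, they are graphs over
these manifolds.
\smallskip\par
{\sc Step 3}. Let $\w,z\in\W$ be close, with $z\in W^u_{\rm loc}(\w)$. Let $(z,y)$ lie
on the unstable leaf of $(\w,a(\w))$, and $(\w,y_1)$ on that of $(z,a(z))$. Their
solutions $y(t)$ and $y_1(t)$ are bounded for $t\le0$, so that $y(t)\le a(z\pu t)$ and
$y_1(t)\le a(\w\pu t)$. Therefore, for $t\le0$,
\[
 0\le a(z\pu t)-y(t)\le y_1(t)-a(\w\pu t)+Ce^{-\kappa|t|}\le Ce^{-\kappa|t|}.
\]
By \eqref{2.cota} and $\ell<\kappa$, we get $y=a(z)$. If $\w_n\to\w$ in $\W$, the
local product structure gives $z_n\in\W\cap W^u_{\rm loc}(\w_n)$ with $z_n\to z$. By
continuity of the leaves, we conclude that the points over $\W$ in the local unstable
leaf of any point of $G$ belong to $G$.
\smallskip\par
{\sc Step 4}. Given $(\w_1,x_1)\in G$ and $\w$, take $s$ and $z$ from {\bf h1}. From
$(\w_1,x_1)$, follow the flow for time $s$, then the unstable leaf up to a point
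$(z,y(0))$, and then the stable leaf up to a point $(\w,\bar y(0))$. By {\sc step 3},
$(z,y(0))\in G$. Each of the three displacements has length $O(d)$. Up to a uniform
error $o(d)$, each lies in the hyperplane $\Pi$ of its initial point. Since $\xi$ is
uniformly continuous,
\[
 \bar y(0)-x_1-\xi(\w_1,x_1)(\w-\w_1)=o(d)
\]
uniformly. For $t\ge0$, the point $(\w\pu t,\bar y(t))$ stays on the stable leaf of
$(z\pu t,y(t))$. This gives the bound for $d(t)$, and shows that the last expression
in (ii) is $o(d(t))$ uniformly. Choose a continuous and strictly increasing function
$\varpi$, with $\varpi(0)=0$, such that these two errors are at most $d\,\varpi(d)$
and $d(t)\,\varpi(d(t))$. Then $\Psi(d):=\int_0^{2d}\varpi(s)\,ds$ has the required
properties.\qed

\begin{thebibliography}{99}
\bibitem{anja} V.~Anagnostopoulou, T.~J\"ager, Nonautonomous saddle-node
bifurcations: random and deterministic forcing, {\em J. Differential Equations\/}
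{\bf 253} (2012).
\bibitem{anr} P.~Ashwin, J.~Newman, R.~R\"omer, Contrasting chaotic and stochastic
forcing: tipping windows and attractor crises, arXiv:2405.11680.
\bibitem{apw} P.~Ashwin, C.~Perryman, S.~Wieczorek, Parameter shifts for
nonautonomous systems in low dimension: bifurcation- and rate-induced tipping,
{\em Nonlinearity\/} {\bf 30} (2017).
\bibitem{awvc} P.~Ashwin, S.~Wieczorek, R.~Vitolo, P.~Cox, Tipping points in open
systems: bifurcation, noise-induced and rate-dependent examples in the climate system,
{\em Phil. Trans. R. Soc. A\/} {\bf 370} (2012).
\bibitem{aby} A.~Avila, J.~Bochi, J.-C.~Yoccoz, Uniformly hyperbolic finite-valued
${\rm SL}(2,\R)$-cocycles, {\em Comment. Math. Helv.} {\bf 85} (2010).
\bibitem{bern} P.~Bernard, Existence of $C^{1,1}$ critical sub-solutions of the
Hamilton--Jacobi equation on compact manifolds, {\em Ann. Sci. \'Ec. Norm. Sup\'er.}
{\bf 40} (2007).
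\bibitem{bous} T.~Bousch, Le lemme de Ma\~n\'e--Conze--Guivarc'h pour les syst\`emes
amphidynamiques rectifiables, {\em Ann. Fac. Sci. Toulouse Math.} {\bf 20} (2011).
\bibitem{boru} R.~Bowen, D.~Ruelle, The ergodic theory of Axiom A flows,
{\em Invent. Math.} {\bf 29} (1975).
\bibitem{cont} G.~Contreras, Ground states are generically a periodic orbit,
{\em Invent. Math.} {\bf 205} (2016).
\bibitem{clt} G.~Contreras, A.O.~Lopes, Ph.~Thieullen, Lyapunov minimizing measures
for expanding maps of the circle, {\em Ergodic Theory Dynam. Systems\/} {\bf 21}
(2001).
\bibitem{dno} J.~Due\~nas, C.~N\'u\~nez, R.~Obaya, Critical transitions for
asymptotically concave or d-concave nonautonomous differential equations with
applications in ecology, {\em J. Nonlinear Sci.} {\bf 34} (2024), 105.
\bibitem{fiha} T.~Fisher, B.~Hasselblatt, {\em Hyperbolic Flows}, European
Mathematical Society, 2019.
\bibitem{fran} E.~Franco, Flows with unique equilibrium states, {\em Amer. J. Math.}
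{\bf 99} (1977).
\bibitem{goy1} C.~Grebogi, E.~Ott, J.A.~Yorke, Super persistent chaotic transients,
{\em Ergodic Theory Dynam. Systems\/} {\bf 5} (1985), 341.
\bibitem{goy2} C.~Grebogi, E.~Ott, J.A.~Yorke, Critical exponent of chaotic
transients in nonlinear dynamical systems, {\em Phys. Rev. Lett.} {\bf 57} (1986),
1284.
\bibitem{hps} M.W.~Hirsch, C.C.~Pugh, M.~Shub, {\em Invariant Manifolds}, Lecture
Notes in Math. 583, Springer, 1977.
\bibitem{hlmxz} W.~Huang, Z.~Lian, X.~Ma, L.~Xu, Y.~Zhang, Ergodic optimization
theory for Axiom A flows, arXiv:1904.10608.
\bibitem{lali} J.-M.~Lasry, P.-L.~Lions, A remark on regularization in Hilbert spaces,
{\em Israel J. Math.} {\bf 55} (1986).
\bibitem{lno} I.P.~Longo, C.~N\'u\~nez, R.~Obaya, Critical transitions in piecewise
uniformly continuous concave quadratic ordinary differential equations,
{\em J. Dynam. Differential Equations\/} {\bf 36} (2024).
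\bibitem{lno2} I.P.~Longo, C.~N\'u\~nez, R.~Obaya, Critical transitions for scalar
nonautonomous systems with concave nonlinearities: some rigorous estimates,
{\em Nonlinearity\/} {\bf 37} (2024).
\bibitem{lnor} I.P.~Longo, C.~N\'u\~nez, R.~Obaya, M.~Rasmussen, Rate-induced tipping
and saddle-node bifurcation for quadratic differential equations with nonautonomous
asymptotic dynamics, {\em SIAM J. Appl. Dyn. Syst.} {\bf 20} (2021).
\bibitem{nuob} C.~N\'u\~nez, R.~Obaya, A non-autonomous bifurcation theory for
deterministic scalar differential equations, {\em Discrete Contin. Dyn. Syst. Ser. B\/}
{\bf 9} (2008).
\bibitem{roas} R.~R\"omer, P.~Ashwin, The effect of timescale separation on the
tipping window for chaotically forced systems, arXiv:2504.12530.
\bibitem{yuhu} G.~Yuan, B.R.~Hunt, Optimal orbits of hyperbolic systems,
{\em Nonlinearity\/} {\bf 12} (1999).
\end{thebibliography}
\end{document}
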